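\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\hd}{\widehat d}
\newcommand{\hD}{\widehat D}
\newcommand{\hL}{\widehat\triangle}
\newcommand{\ee}{\mathsf e}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Harmonic forms and spectrum on thin ends]
{On Harmonic Forms and the Essential Spectrum of a Manifold with Thin Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Lott. The first says that a complete
manifold of bounded curvature with sufficiently thin ends carries only finitely
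many independent square-integrable harmonic forms. We derive it from Green's
formula on a single cross-section, without collapsing theory and without a
spectral gap. The second reduces the essential spectrum of the form Laplacian
on a finite-volume manifold of pinched negative curvature to that of an
ordinary differential operator.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives new proofs of the two principal results of Lott \cite{Lott},
which concern the kernel and the essential spectrum of the Laplacian on
differential forms. The two proofs are independent of each other. Neither uses
a result of \cite{Lott} or the theory of collapse.

Let $(M,m)$ be a pointed, complete, connected Riemannian $n$-manifold, and let
$S_t$ be the distance sphere of radius $t$ about $m$. Write $\cD_t$ for the
supremum of the diameters, measured in $M$, of those components of $S_t$ that
meet a ray from $m$. Write $\triangle^M_p$ for the Laplacian on $p$-forms and
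$\cH^p_{(2)}(M)$ for its $L^2$-kernel.

\begin{theorem}\label{thm1}
For each $n$ there is a $\delta>0$ such that the following holds. If the
sectional curvature of $M$ satisfies $|K|\le b^2$ for some $b>0$, and
\begin{equation}
\limsup_{t\to\infty}\cD_t\le\delta\, b^{-1},
\end{equation}
then $M$ has a finite number $B$ of ends and, for every $p$,
\begin{equation}\label{bound}
\dim\cH^p_{(2)}(M)\le\dim H^p(M;\R)+C(n)\,B<\infty .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor1}
If $M$ has finite volume and $-b^2\le K\le-a^2$ with $0<a\le b$, then
$\cH^p_{(2)}(M)$ is finite-dimensional for every $p$.
\end{corollary}

The finiteness in Theorem \ref{thm1} is \cite[Theorem 1]{Lott}; cases of
Corollary \ref{cor1} go back to \cite{DX}. Lott's proof replaces the metric on
an end by an invariant model metric, using \cite{Shen} and \cite{CFG}. It then
uses a spectral gap on infranilmanifolds to reduce the $L^2$-cohomology to an
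ordinary differential equation. Ballmann, Br\"uning and Carron \cite{BBC}
proved finiteness for a large class of Dirac operators by means of their theory
of Dirac systems. They assume that the thin ends are already foliated by
equidistant hypersurfaces with bounded second fundamental form.

Our observation is that a bound on the \emph{number} of small eigenvalues of a
cross-section is enough. Such a bound is classical, and needs only bounded
curvature and diameter. If an exact harmonic form satisfies a bounded number of
linear conditions on one cross-section, then its mass inside that cross-section
is at most its mass on the cross-section. Far out on the ends, this is
incompatible with square-integrability. The argument is in the spirit of the
exhaustion estimates for $L^2$-Betti numbers of Cheeger and Gromov \cite{CG}.

Now let $M$ be as in Corollary \ref{cor1}. Its ends have disjoint neighborhoods
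$\overline{U_I}=[0,\infty)\times N_I$, $1\le I\le B$, whose first coordinate
$s$ is a Busemann function. We will show that the spectrum of the form
Laplacian of $\{s\}\times N_I$ consists of a fixed number of eigenvalues that
stay bounded as $s\to\infty$, and a remainder that tends to infinity. We take
$U_I$ so far out that the two parts are separated. The eigenforms of the first
part span a vector bundle $E_I$ over $[0,\infty)$. Let $P$ be the orthogonal
projection from the forms on $\bigcup_I\overline{U_I}$ onto
$\bigoplus_I\Omega^*([0,\infty);E_I)$, and set $\cA=PdP$. The ordinary
differential operator $\cA\cA^*+\cA^*\cA$ is defined by the quadratic form
\begin{equation}\label{Q}
Q(\omega)=\|\cA\omega\|^2+\|\cA^*\omega\|^2
\end{equation}
on those $\omega$ whose pullback to $s=0$ is zero. A subscript $p$ indicates
its part in total degree $p$.

\begin{theorem}\label{thm2}
For $M$ as in Corollary \ref{cor1} and for every $p$, the operators
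$\triangle^M_p$ and $(\cA\cA^*+\cA^*\cA)_p$ have the same essential spectrum.
\end{theorem}

This is \cite[Theorem 2]{Lott}. The locally symmetric case is in \cite{Mueller},
and Ballmann and Br\"uning \cite{BB} obtained related results for Dirac
operators. We keep Lott's division into low and high energy forms. Like
\cite{BB}, we use the flat connection on a cusp, which is due to Bowditch
\cite{Bowditch}; see also \cite[Section 3]{BK}. The simplifications are as
follows. The spectral gap comes from the Euclidean Poincar\'e inequality. The
bound on $\partial_sP$ comes from projecting onto a fixed subspace. Finally,
one resolvent identity for $d+d^*$ replaces the inversion of the Laplacian as a
block matrix.

\section{Proof of Theorem \ref{thm1}}

We may assume that $M$ is noncompact. All of the analysis is in the next
proposition. Eigenvalues are counted with multiplicity, on forms of all degrees.

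\begin{proposition}\label{count}
Let $\rho:M\to[0,\infty)$ be smooth and proper, with $|\nabla\rho|$ positive
and bounded outside a compact set. Suppose that for all large $t$ the form
Laplacian $\hL$ of $N_t=\rho^{-1}(t)$ has at most $k$ eigenvalues in $[0,1]$.
Then
\[
\dim\cH^p_{(2)}(M)\le\dim H^p(M;\R)+k<\infty .
\]
\end{proposition}

\begin{proof}
For large $t$, the manifold $M$ deformation retracts onto the compact domain
$M_t=\{\rho\le t\}$, so $H^p(M;\R)$ is finite-dimensional. Since $M$ is
complete, $L^2$ harmonic forms are closed and coclosed \cite[\S35]{deRham}. It
is therefore enough to show that the exact ones form a space of dimension at
most $k$.

Suppose that $\omega_0,\dots,\omega_k$ are exact $L^2$-orthonormal harmonic
$p$-forms. The function $F=\sum_j|\omega_j|^2$ is integrable. By the coarea
formula there is a large $t$ with
\begin{equation}\label{small}
\int_{M-M_t}F<\frac12,\qquad\int_{N_t}F<\frac12 .
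\end{equation}
Let $i:N_t\to M$ be the inclusion and let $\nu$ be the outward unit normal.
There is a linear combination $\omega$ of the $\omega_j$, with $\|\omega\|=1$,
for which $\eta=i^*\iota_\nu\omega$ is orthogonal to all eigenforms of $\hL$
with eigenvalue in $[0,1]$. Note that $|\omega|^2\le F$ pointwise.

As $d^*\omega=0$, Green's formula reads
\begin{equation}\label{green}
\int_{M_t}\langle d\beta,\omega\rangle=\int_{N_t}\langle i^*\beta,\eta\rangle
\end{equation}
for every smooth $(p-1)$-form $\beta$. Taking $\beta$ to be exact shows that
$\eta$ is coclosed on $N_t$. Hence $\eta=\hd^*\xi$, where $\xi=\hd\hL^{-1}\eta$
and
\[
\|\xi\|^2=\langle\eta,\hL^{-1}\eta\rangle\le\|\eta\|^2 .
\]
Now take $\beta$ in (\ref{green}) to be any smooth primitive of $\omega$. Then
\[
\int_{M_t}|\omega|^2=\int_{N_t}\langle i^*\beta,\hd^*\xi\rangle
=\int_{N_t}\langle i^*\omega,\xi\rangle
\le\|i^*\omega\|\,\|\eta\|\le\int_{N_t}|\omega|^2 .
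\]
By (\ref{small}), the left side exceeds $\frac12$ and the right side is less
than $\frac12$. This is a contradiction.
\end{proof}

The eigenvalue bound that we need is well known.

\begin{lemma}\label{classical}
Let $N$ be a closed connected $(n-1)$-manifold with $|K|\le\kappa$ and diameter
at most $\kappa$. Then its form Laplacian has at most $C(n,\kappa)$ eigenvalues
in $[0,1]$.
\end{lemma}

\begin{proof}
Bochner's formula gives $\hL\ge\nabla^*\nabla-C$. Kato's inequality gives
$\Tr e^{-\nabla^*\nabla}\le2^{n-1}\Tr e^{-\triangle_0}$, where $\triangle_0$
acts on functions \cite{HSU}. The Li--Yau estimate \cite{LY} and volume
comparison give
$e^{-\triangle_0}(x,x)\le C/\vol B_1(x)\le C/\vol N$.
Thus $\Tr e^{-\hL}\le C$.
\end{proof}

It remains to find $\rho$. We obtain it by a standard mollification (compare
\cite{CG,GW}) of the function $r=d(m,\cdot)$. Rescale so that $b=1$. In the
rest of this section, $C$ and the constants in $O(\cdot)$ depend only on $n$.

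Suppose that $d(z,x)\ge2$, and let $u\in T_xM$ be the final velocity of a
unit-speed minimal geodesic from $z$ to $x$. Toponogov's hinge comparison with
the hyperbolic plane \cite[Theorem 2.2]{CE}, together with $\coth1<2$, gives
\begin{equation}\label{hinge}
d(z,\exp_xv)\le d(z,x)+\langle u,v\rangle+|v|^2\qquad(|v|\le1).
\end{equation}
For a ray $\gamma$ from $m$, set $q_\gamma(x)=d(x,\gamma(r(x)))$.

\begin{lemma}\label{smooth}
For $0<\epsilon\le\frac1{10}$ there is a smooth function $\rho\ge0$ on $M$ with
$|\rho-r|\le\epsilon$ and $|\nabla^2\rho|\le C/\epsilon$ that has the following
property. If $r(x)\ge2$ and $q_\gamma(x)\le20\epsilon^2$ for some ray $\gamma$
from $m$, then
\begin{equation}\label{grad}
|\nabla\rho(x)-u|\le C\epsilon ,
\end{equation}
where $u$ is the final velocity of any unit-speed minimal geodesic from $m$ to
$x$.
\end{lemma}

\begin{proof}
Fix a smooth $\phi\ge0$ with support in $(-\infty,1)$ and
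$\int_{\R^n}\phi(|v|^2)\,dv=1$. Let
$\psi(v)=\epsilon^{-n}\phi(|v|^2/\epsilon^2)$, and define
\[
\Phi(x,y)=\sum_{v\in T_xM,\ \exp_xv=y}\psi(v),\qquad
I_f(x)=\int_M\Phi(x,y)f(y)\,dy,\qquad \rho=\frac{I_r}{I_1}.
\]
Geodesics of length at most $1$ have no conjugate points, so $\Phi$ is a
locally finite sum of smooth functions. In each term, $|v|^2$ is a smooth
function of $x$ for fixed $y$. Its gradient is $-2v$, and its Hessian has norm
at most $3$ by Jacobi field comparison. The Jacobian of $\exp_x$ is
$j(v)=1+O(|v|^2)$. Differentiating, and then substituting $y=\exp_xv$, we get
\begin{align*}
I_f(x)&=\int_{T_xM}\psi(v)\,f(\exp_xv)\,j(v)\,dv,\\
\nabla I_f(x)&=-\int_{T_xM}\nabla\psi(v)\,f(\exp_xv)\,j(v)\,dv,\\
|\nabla^2I_f(x)|&\le C\epsilon^{-2}\sup_{B_\epsilon(x)}|f| .
\end{align*}
In particular, $C^{-1}\le I_1=1+O(\epsilon^2)$, $\nabla I_1=O(\epsilon)$ and
$\nabla^2I_1=O(\epsilon^{-2})$. Fix $x$ and take $f=r-r(x)$, so that
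$\rho=r(x)+I_f/I_1$. Since $|f|\le\epsilon$ on $B_\epsilon(x)$, the bounds on
$\rho-r$ and $\nabla^2\rho$ follow.

Now let $x$, $\gamma$ and $u$ be as in the statement, and let
$z=\gamma(r(x)+2)$. Then $2\le d(z,x)\le2+20\epsilon^2$ and
$r\ge r(z)-d(z,\cdot)$. Applying (\ref{hinge}) to both $m$ and $z$ gives a unit
vector $u'$ with
\[
-\langle u',v\rangle-21\epsilon^2\le f(\exp_xv)\le\langle u,v\rangle+\epsilon^2
\qquad(|v|\le\epsilon).
\]
Comparing the two outer terms gives $|u+u'|\le22\epsilon$. Hence
$f(\exp_xv)=\langle u,v\rangle+O(\epsilon^2)$ for $|v|\le\epsilon$. Since
$-\int\nabla\psi(v)\langle u,v\rangle\,dv=u$, we find
$\nabla I_f(x)=u+O(\epsilon)$. This proves (\ref{grad}).
\end{proof}

Fix $\epsilon=\epsilon(n)$ so that the right side of (\ref{grad}) is at most
$\frac1{10}$, and set $\delta=\epsilon^2/2$. Choose $R\ge3$ so that
$\cD_t\le\epsilon^2$ for all $t\ge R$. The next lemma is a version of Shen's
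finiteness theorem \cite{Shen}.

\begin{lemma}\label{tube}
The set $\{r>R\}$ has finitely many unbounded components
$\Omega_1,\dots,\Omega_B$, and the complement of their union is compact. For
each $I$ there is a ray $\gamma_I$ from $m$ with $q_{\gamma_I}\le\epsilon^2$ on
$\Omega_I$.
\end{lemma}

\begin{proof}
The components that reach distance $R+1$ form a disjoint open cover of the
compact set $S_{R+1}$, and each of them meets it. So they are finite in number,
which gives the first assertion. A limit of minimal geodesics from $m$ to
points that diverge in $\Omega_I$ is a ray $\gamma=\gamma_I$ with
$\gamma((R,\infty))\subset\Omega_I$. As $\Omega_I$ is connected, it suffices to
show that $q_\gamma$ takes no value in $(\epsilon^2,2\epsilon^2]$ on $\{r>R\}$.

Suppose that $t=r(x)>R$ and $q_\gamma(x)\le2\epsilon^2$. The estimate
(\ref{grad}) holds throughout $B_{10\epsilon^2}(\gamma(t))$. By (\ref{hinge})
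with $z=m$, the function $r$ decreases at rate at least $\frac12$ along the
unit-speed flow lines of $-\nabla\rho$ in this ball. On a minimal geodesic from
$\gamma(t)$ to $x$ we have $|r-t|\le2\epsilon^2$. Each of its points therefore
slides along its flow line, forward or backward by at most $4\epsilon^2$, to a
point of $S_t$. By strict monotonicity this point is unique and varies
continuously. We obtain a path in $S_t$ from $\gamma(t)$ to $x$. Hence
$q_\gamma(x)\le\cD_t\le\epsilon^2$.
\end{proof}

By Lemmas \ref{smooth} and \ref{tube}, the function $\rho$ is proper, and
outside a compact set it satisfies $\frac12\le|\nabla\rho|\le2$ and
$|\nabla^2\rho|\le C$. Let $t$ be large. The Gauss equation bounds the
sectional curvature of $N_t$ by $C$. The set $N_t\cap\Omega_I$ lies within
$2\epsilon$ of $\gamma_I(t)$, so any two of its points are joined in $M$ by a
curve of length at most $4\epsilon$. Push this curve into $N_t$ along the flow
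of $X=\nabla\rho/|\nabla\rho|^2$. This takes time at most $1$, and
$|X|+|\nabla X|\le C$, so the resulting curve has length at most $C$.

Thus $N_t$ has $B$ components, one for each end of $M$, and each has intrinsic
diameter at most $C$. By Lemma \ref{classical}, Proposition \ref{count} applies
with $k=C(n)B$. This proves Theorem \ref{thm1}. \qed

\section{Geometry of the Cusps}

From now on, $M$ is noncompact and as in Corollary \ref{cor1}. We recall its
structure from \cite{Eberlein,HI}. The complement of a compact set is a finite
disjoint union of cusps. To lighten the notation we write as if there were one
cusp $U$; in general one takes direct sums. Constants may now depend on $M$,
but not on $s$.

The cusp is the quotient of a horoball in the universal cover $\widetilde M$ by
a group $\Gamma$. This group acts freely and cocompactly on the horospheres
$\widetilde N(s)$, and so is finitely generated. The Busemann function $s$ is
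$C^2$. Its gradient flow gives a $C^1$-identification
$\overline U=[0,\infty)\times N$, in which the metric is $ds^2+h(s)$. The second
fundamental form $S$ of the slice $N(s)=\Gamma\backslash\widetilde N(s)$ is
continuous, and
\begin{equation}\label{S}
\partial_sh=-2S,\qquad a\,h\le S\le b\,h .
\end{equation}
So flowing for time $t\ge0$ multiplies lengths in a slice by at most $e^{-at}$.

Along a flow line, $d(m,\cdot)-s$ is nonincreasing and bounded below. Since the
diameter of $N(s)$ tends to zero, $d(m,\cdot)-s$ tends to a constant in the
cusp. Hence $\cD_t\to0$, and Corollary \ref{cor1} follows from Theorem
\ref{thm1}.

We use complex-valued forms from here on. The exterior derivative, with its
maximal $L^2$-domain, commutes with $C^1$-diffeomorphisms. The slices therefore
share one space $H$ of $L^2$-forms and one closed operator $\hd$ on it. Only
the inner product varies. By (\ref{S}),
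\begin{equation}\label{V}
\partial_s\langle u,v\rangle_s=\langle Vu,v\rangle_s
\end{equation}
for a continuous, uniformly bounded field $V$ of symmetric endomorphisms. Let
$\hd^*$ be the adjoint of $\hd$ at level $s$, let $\hD=\hd+\hd^*$, and let
$\hL=\hD^2$.

With $\widehat\nabla$ denoting the Levi-Civita connection of $N(s)$, Bochner's
formula and the Gauss equation give
\begin{equation}\label{bochner}
\bigl|\,\|\hD u\|_s^2-\|\widehat\nabla u\|_s^2\,\bigr|\le C\|u\|_s^2 .
\end{equation}
Although $N(s)$ is only $C^2$, this follows by $C^2$-approximation with smooth
hypersurfaces. In a $C^2$-atlas, $\hd$ and $\hd^*$ have continuous coefficients
and $C^1$ principal parts. So Friedrichs' mollifier lemma and (\ref{bochner})
show that $\Dom\hD$ is the Sobolev space $H^1$. In particular, $\hL$ has
discrete spectrum $\lambda_1(s)\le\lambda_2(s)\le\cdots$.

\section{The Spectral Gap}

\begin{proposition}\label{gap}
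There are an integer $k\ge1$ and constants $\Lambda,c>0$ such that
$\lambda_k(s)\le\Lambda$ and $\lambda_{k+1}(s)\ge c\,e^{2as}$ for all large $s$.
\end{proposition}

\begin{proof}
We first recall Bowditch's parallel transport through infinity. Let $\sigma$ be
a curve of length $L$ in $\widetilde N(s)$ from $x$ to $y$, and let $\sigma_t$
be its image under the flow. Let $\tau_t$ be parallel transport in
$\widetilde M$ out along the flow line of $x$ for time $t$, across $\sigma_t$,
and back to $y$. The holonomy of a loop differs from the identity by at most
$C$ times the area of a spanning disk. The strip swept out by $\sigma_{t'}$,
$t'\ge t$, has area at most $Le^{-at}/a$. So $\tau_t$ converges to an isometry
$\tau$, with
\begin{equation}\label{tau}
|\tau-\tau_0|\le CL .
\end{equation}
The limit does not depend on $\sigma$, because two choices give a loop at level
$s+t$ whose length tends to zero. It preserves $\nabla s$, because
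$|\nabla^2s|\le b$. By construction it is compatible with concatenation, with
$\Gamma$, and with parallel transport along the flow lines.

We can thus identify all of the spaces $\Lambda^*T_x^*\widetilde N(s)$
isometrically with one space $W$, on which $\Gamma$ has a unitary action
\emph{that does not depend on $s$}. A form $u$ on $N(s)$ becomes an equivariant
function $f:\widetilde N(s)\to W$. By (\ref{S}) and (\ref{tau}), the
identification is locally Lipschitz and $|\widehat\nabla u-df|\le C|u|$. So
(\ref{bochner}) gives
\begin{equation}\label{forms}
\tfrac12\|df\|^2-C\|f\|^2\le\|\hD u\|^2\le2\|df\|^2+C\|f\|^2 ,
\end{equation}
with norms taken on $N(s)$. Let $k$ be the dimension of the space $W^\Gamma$ of
invariant vectors. The constant functions with values in $W^\Gamma$ show that
$\lambda_k(s)\le C$. By (\ref{forms}) and the min-max principle, it remains to
prove that
\begin{equation}\label{poincare}
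\min_{w_0\in W^\Gamma}\|f-w_0\|\le Ce^{-as}\|df\| .
\end{equation}

Fix generators $\gamma_1,\dots,\gamma_l$ of $\Gamma$ and a flow line
$o_s\in\widetilde N(s)$. For a suitable $C_0$, the number $\ell=C_0e^{-as}$
bounds both the diameter of $N(s)$ and the distances from $o_s$ to the points
$\gamma_io_s$ in $\widetilde N(s)$. Let $B_j$ be the closed ball of radius
$j\ell$ about $o_s$ in $\widetilde N(s)$.

In normal coordinates of $\widetilde M$ at $o_s$, within distance $10\ell$, the
metric and $ds$ differ from their values at the origin by $O(\ell)$. There
$\widetilde N(s)$ is a graph of slope $O(\ell)$, and so is
$(1+O(\ell))$-bi-Lipschitz to Euclidean space. For large $s$ it follows that
$\vol B_5\le C\vol B_1$. Also, the Poincar\'e inequality on a Euclidean ball
lying between $B_3$ and $B_4$ gives a $w\in W$ with
\[
\int_{B_3}|f-w|^2\le C\ell^2\int_{B_4}|df|^2 .
\]
For $y\in B_2$ we have $\gamma_iy\in B_3$, and by equivariance
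\[
|\gamma_iw-w|\le|f(y)-w|+|f(\gamma_iy)-w| .
\]
Since $W$ is a fixed finite-dimensional representation,
$\dist(w,W^\Gamma)\le C\max_i|\gamma_iw-w|$. Squaring and integrating over
$y\in B_2$, we see that the projection $w_0$ of $w$ to $W^\Gamma$ satisfies
\begin{equation}\label{upstairs}
\int_{B_2}|f-w_0|^2\le C\ell^2\int_{B_4}|df|^2 .
\end{equation}

Both integrands are $\Gamma$-invariant. For any $y\in\widetilde N(s)$, there is
a measurable fundamental domain within distance $\ell$ of $y$. Its translates
with $\gamma y\in B_2$ cover $B_1$, and those with $\gamma y\in B_4$ lie in
$B_5$. So every orbit has at least $\vol B_1/\vol N(s)$ points in $B_2$, and at
most $\vol B_5/\vol N(s)$ points in $B_4$. Hence (\ref{upstairs}) implies
(\ref{poincare}).
\end{proof}

After translating $s$, we may assume that Proposition \ref{gap} holds for all
$s\ge0$, with $c\ge2\Lambda+1$. Let $P(s)$ be the spectral projection of $\hL$
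for $[0,\Lambda]$, and let $E(s)$ be its image. For large $s$, there is only one
way to divide the spectrum into a bounded part and a part that tends to
infinity. So $E$ is the bundle used in \cite{Lott}.

\section{Boundedness of the Off-Diagonal Part}

We denote $s$-derivatives by a dot.

\begin{lemma}\label{Pdot}
The family $P(s)$ is $C^1$ in operator norm, and $\|\dot P(s)\|_s\le C$.
\end{lemma}

\begin{proof}
The graph $\mathcal G$ of $\hd$ is a closed subspace of $H\oplus H$ that does
not depend on $s$. Let $\Pi(s)$ be the orthogonal projection onto it for the
inner product at level $s$. This inner product is $C^1$ in $s$, and hence so is
$\Pi$. For $v\in\mathcal G$ we have $\langle(1-\Pi)u,v\rangle_s=0$.
Differentiating and using (\ref{V}) gives
\[
\dot\Pi=\Pi V(1-\Pi),
\]
so $\|\dot\Pi\|_s\le C$.

The diagonal entries of the projection onto the graph of a closed operator
$\hd$ are \cite{Stone}
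\[
\Pi_{11}=(1+\hd^*\hd)^{-1},\qquad\Pi_{22}=1-(1+\hd\hd^*)^{-1}.
\]
By the Hodge decomposition, $G=\Pi_{11}-\Pi_{22}$ equals $(1+\hL)^{-1}$. Thus
$\|\dot G\|_s\le C$. The spectrum of $G$ lies in $[0,\theta/2]\cup[\theta,1]$,
where $\theta=(1+\Lambda)^{-1}$. Therefore
\[
P=\frac1{2\pi i}\oint(z-G)^{-1}dz ,
\]
where the contour is the fixed circle with diameter $[3\theta/4,2]$. It stays
at distance at least $\theta/4$ from the spectrum, so differentiating under the
integral proves the lemma.
\end{proof}

Write a form on $U$ as $u+ds\wedge v$, with $u(s),v(s)\in H$, and let $\ee$ be
exterior multiplication by $ds$. Extend $P$ and $V$ to commute with $\ee$, and
$\hd$ to anticommute with it. Then $d=\hd+\ee\,\partial_s$. By (\ref{V}), the
operator $D=d+d^*$ is given on $U$ by
\begin{equation}\label{D}
D=\hD+(\ee-\ee^*)\,\partial_s-\ee^*V .
\end{equation}

Let $L_0\subset L^2\Omega^*(U)$ be the image of $P$, and let
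$D_0=PDP=\cA+\cA^*$. The connection $P\partial_s+\frac12PVP$ on $E$ is metric.
In a parallel orthonormal frame, $D_0$ is $(\ee-\ee^*)\frac d{ds}$ plus the
bounded symmetric matrix $P\bigl(\hD-\frac12(\ee+\ee^*)V\bigr)P$. Hence $D_0$
is self-adjoint on the $H^1$-sections with $u(0)=0$.

For fixed $u\in\Dom\hd$, both $P(s)u$ and $\hd P(s)u=P(s)\hd u$ are $C^1$ in
$s$. Such sections locally span $E$, so $\hd$ restricts to a $C^1$ endomorphism
of $E$ that commutes with $P\partial_s$. It follows that
$\cA=\hd+\ee P\partial_s$ has square zero. An integration by parts, whose
boundary term vanishes because $u(0)=0$, now gives
$Q(\omega)=\|D_0\omega\|^2$. Thus
\begin{equation}
D_0^2=\cA\cA^*+\cA^*\cA ,
\end{equation}
with the boundary condition of Theorem \ref{thm2}.

If $\omega=P\omega$ then $(1-P)\partial_s\omega=(1-P)\dot P\omega$. So
(\ref{D}) gives
\begin{equation}\label{off}
D\omega=D_0\omega+(1-P)Y\omega,\qquad Y=(\ee-\ee^*)\dot P-\ee^*V .
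\end{equation}
The operator $Y$ is bounded, by Lemma \ref{Pdot}.

\section{High Energy Forms}

Since $M$ is complete, $D$ is essentially self-adjoint on the smooth compactly
supported forms \cite[Theorem II.5.7]{LM}. By Bochner's formula, its graph norm
is equivalent to the $H^1$-norm. Extend $P$ to $L^2\Omega^*(M)$ by making it
zero outside $U$.

\begin{lemma}\label{high}
The operator $1-P:\Dom D\to L^2\Omega^*(M)$ is compact.
\end{lemma}

\begin{proof}
Let $\omega$ be smooth and compactly supported. On $U$ we have
$|\hD\omega|\le C(|\nabla\omega|+|\omega|)$, since $S$ is bounded. By
Proposition \ref{gap},
\[
\int_t^\infty\|(1-P)\omega\|_s^2\,ds
\le c^{-1}e^{-2at}\int_t^\infty\|\hD\omega\|_s^2\,ds
\le Ce^{-2at}\|\omega\|_{H^1}^2 .
\]
So $1-P$ is the norm limit, as $t\to\infty$, of its truncations to the compact
sets $M-\{s>t\}$. These are compact operators by Rellich's theorem.
\end{proof}

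\section{Proof of Theorem \ref{thm2}}

Let $\chi(s)$ be a smooth real function that is $0$ near $s=0$ and $1$ for
$s\ge1$, extended by zero to $M$. Define $J:L_0\to L^2\Omega^*(M)$ by
$J\omega=\chi\omega$. Then $J^*=\chi P$. By (\ref{off}), $J$ maps $\Dom D_0$
into $\Dom D$, and
\[
DJ-JD_0=Z,\qquad\text{where }Z=\dot\chi\,(\ee-\ee^*)+(1-P)\chi Y
\]
is bounded.

Let $R_\pm=(D\pm i)^{-1}$ and $R^0_\pm=(D_0\pm i)^{-1}$. The operators
$\dot\chi R_\mp$ and $(1-P)R_\mp$ are compact, by Rellich's theorem and Lemma
\ref{high}. Taking adjoints shows that $R_\pm Z$ is compact. Hence so is
\[
JR^0_\pm-R_\pm J=R_\pm ZR^0_\pm .
\]
Set $T=R_+R_-=(1+D^2)^{-1}$ and $T_0=R^0_+R^0_-=(1+D_0^2)^{-1}$. Then the three
operators
\begin{equation}\label{three}
TJ-JT_0,\qquad(1-J^*J)\,T_0,\qquad(1-JJ^*)\,T
\end{equation}
are compact. For the last two, use $1-J^*J=1-\chi^2$ and
$1-JJ^*=(1-\chi^2)+\chi^2(1-P)$, again with Rellich's theorem and Lemma
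\ref{high}.

The operators $T$, $T_0$ and $J$ preserve degree, so we may restrict them to
degree $p$. Let $\mu\ne0$ be in the essential spectrum of $T_0$. By Weyl's
criterion there are unit vectors $\omega_j$ that tend weakly to zero, with
$(T_0-\mu)\omega_j\to0$. Then $J\omega_j$ tends weakly to zero. The compactness
of the first operator in (\ref{three}) gives $(T-\mu)J\omega_j\to0$. The
compactness of the second gives $(1-J^*J)\omega_j\to0$, so that
$\|J\omega_j\|\to1$. Thus $\mu$ is in the essential spectrum of $T$.

The converse follows in the same way, using $J^*$, the adjoint of the first
operator in (\ref{three}), and the third. So $T$ and $T_0$ have the same
nonzero essential spectrum in degree $p$. The substitution
$\mu=(1+\lambda)^{-1}$ completes the proof. \qed

\medskip\noindent
{\bf Remark.} As in \cite{Lott}, the finiteness in Theorem \ref{thm1} and the
conclusion of Theorem \ref{thm2} survive any change of $M$ within a compact
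set. Indeed, the hypotheses of Proposition \ref{count} concern only the ends,
and the proof of Theorem \ref{thm2} uses only the cusps, completeness and
bounded curvature.

\end{document}
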